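\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Negative-Weight Shortest Paths and Unit-Capacity Minimum Cost Flow
in $\Ot(m^{4/3}\log W)$ Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, M\k{a}dry, Sankowski and Vladu showed that unit-capacity minimum-cost
flow can be solved in $\Ot(m^{10/7}\log W)$ time, and with it negative-weight
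shortest paths and weighted bipartite matching and $b$-matching. We give a
short proof of the stronger bound $\Ot(m^{4/3}\log W)$. Beyond textbook graph
algorithms, it uses only a Laplacian preconditioner and Nesterov's accelerated
gradient descent.

The algorithm is an interior-point method that halves its path parameter in
every step. It measures centrality in the $\ell_1$ norm and allows each step
to violate flow conservation by $O(m/\lambda)$ units. A step then amounts to
minimizing a convex function whose condition number relative to a single
Laplacian is $O(\lambda)$. Shortest augmenting paths repair the violation, and
$\lambda=m^{2/3}$ balances the two costs.
\end{abstract}

\section{Introduction}

In 2016, Cohen, M\k{a}dry, Sankowski and Vladu \cite{CMSV} gave an
$\Ot(m^{10/7}\log W)$-time algorithm for minimum-cost flow in graphs with $m$
unit-capacity arcs and integer costs bounded by $W$. On sparse graphs this
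broke the $m^{3/2}$ bound of Gabow and Tarjan \cite{GT}. Their algorithm, like
M\k{a}dry's earlier one for maximum flow \cite{Madry}, follows the central
path in short steps computed from electrical flows. Most of the analysis
concerns the arcs that these flows congest. Such arcs are reweighted, the
reweighting is charged to an energy potential, and auxiliary edges, reset in
phases, ensure that the charge is large enough. Faster algorithms have been
found since, but they rest on subroutines much heavier than a Laplacian
solver. It is natural to ask whether the theorem has a short proof from the
Laplacian solver alone.

\subsection{Our Contribution}

We give such a proof, and it yields a better exponent. Throughout, costs are
integers of absolute value at most $W$, where $W\ge2$, and $\Ot(\cdot)$ hides
factors polylogarithmic in $m$. Time is measured on a real RAM with floors and
square roots.

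\begin{thm}\label{thm:main}
Given a directed multigraph with $m$ unit-capacity arcs, one can compute an
integral minimum-cost circulation, together with integral vertex potentials
certifying its optimality, in expected time $O(m^{4/3}\log^4 m\,\log(mW))$.
The output is always correct.
\end{thm}

\begin{cor}\label{cor:four}
Each of the following can be solved in expected time $\Ot(m^{4/3}\log W)$:
\begin{enumerate}
\item[(a)] unit-capacity minimum-cost maximum flow, and unit-capacity
minimum-cost flow with prescribed integer demands;
\item[(b)] minimum-weight perfect bipartite matching;
\item[(c)] minimum-weight perfect bipartite $b$-matching with
$\norm{b}_1=O(m)$;
\item[(d)] single-source shortest paths with negative weights.
\end{enumerate}
\end{cor}

In (c) we follow \cite[Section~2.4]{CMSV} in identifying a $b$-matching
instance with a unit-capacity flow instance, so each edge is used at most
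once. Remark~\ref{rem:reuse} says what we do and do not prove when edges may
be reused.

The proof never has to control congestion. It has no arc weights, no amortized
energy argument, no auxiliary preconditioning edges and no recentering steps.
It also needs no cost scaling and no dynamic graph data structure. Its core is
the single inequality \eqref{eq:key}.

\subsection{Previous Work}

We discuss only the work that bears on sparse graphs or on our method. See
\cite{CMSV} for the earlier history.

\paragraph{Unit-Capacity Minimum-Cost Flow and Weighted Matching}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Complexity & Author & Main subroutine\\
\hline
$O(m^{3/2}\log m\log W)$ & Gabow and Tarjan (1989) \cite{GT} & augmenting paths\\
$\Ot(m^{3/2})$ & Daitch and Spielman (2008) \cite{DS} & Laplacian solver\\
$\Ot(m^{10/7})$ & Cohen et al.\ (2016) \cite{CMSV} & Laplacian solver\\
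$m^{4/3+o(1)}$ & Axiotis, M\k{a}dry and Vladu (2020) \cite{AMV} & $\ell_p$-norm flow solver\\
$m^{1+o(1)}$ & Chen et al.\ (2022) \cite{CKLPPS} & dynamic min-ratio cycles\\
$\Ot(m^{4/3})$ & this paper & Laplacian solver\\
\hline
\end{tabular}
\caption{Upper bounds for unit-capacity minimum-cost flow with polynomially
bounded $W$.}
\label{tab:history}
\end{table}

Table~\ref{tab:history} lists the main bounds. The closest one is due to
Axiotis, M\k{a}dry and Vladu \cite{AMV}, who reach the exponent $4/3$ using
ideas from the maximum flow algorithm of Kathuria, Liu and Sidford \cite{KLS}.
They take about $m^{1/3}$ steps, reweight and precondition along the way, and
compute each step with the mixed $\ell_2$--$\ell_p$ flow solver of
\cite{KPSW}. We are not aware of an earlier algorithm that reaches this
exponent with a Laplacian solver alone.

The almost-linear-time algorithm of Chen et al.\ \cite{CKLPPS} is faster than
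ours and allows general capacities. It has been simplified in
\cite{BCK,KMPS}, and for maximum flow in \cite{LW}. The simplified
minimum-cost flow algorithms still rely on dynamic tree cut sparsifiers or
dynamic distance oracles. The recent combinatorial algorithm of \cite{HJS}
takes $n^{2+o(1)}$ time on $n$ vertices, and so does not give the
sparse-graph bound.

\paragraph{Shortest Paths with Negative Weights}
This problem alone has a combinatorial nearly-linear-time algorithm, due to
Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW}. It is not known to extend to
the other three problems.

\paragraph{Sources of Our Techniques}
From \cite{CMSV} we take the plan of starting at the half-integral flow,
letting the demands drift, and repairing them at the end by shortest paths.
Minimizing a smoothed barrier objective in place of taking a Newton step goes
back to \cite{KLS,AMV}. Our step is a variant of Rockafellar's proximal method
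of multipliers \cite{Rock}, which was combined with interior-point methods in
\cite{PG} and applied to graphs in \cite{CGZ}. Lee, Rao and Srivastava
\cite{LRS} used acceleration with electrical flows for approximate undirected
maximum flow. Measuring steps in a local $\ell_1$ norm is central to
\cite{CKLPPS}. The rounding and repair arguments of Section~\ref{sec:repair}
are classical \cite{Cohen,EK}. What we add is the choice of regularization in
Section~\ref{sec:steps} and its $\ell_1$ analysis.

\subsection{The Outline of Our Algorithm}

Section~\ref{sec:reduction} arranges that half a unit of flow on every arc is
a circulation. Section~\ref{sec:framework} defines a weak notion of centrality
with respect to a parameter $\mu$. Section~\ref{sec:steps} describes a step
that halves $\mu$, keeps the solution centered, and moves the demands by
$O(m/\lambda)$ in the $\ell_1$ norm. Section~\ref{sec:precond} computes this
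step in $\Ot(m\sqrt\lambda)$ time.

After $O(\log(mW))$ steps, the solution can be rounded to an integral optimum
for the perturbed demands. Section~\ref{sec:repair} does this and then
restores the demands with $O((m/\lambda)\log(mW))$ runs of Dijkstra's
algorithm. Section~\ref{sec:apps} derives Corollary~\ref{cor:four}.

\section{Preliminaries}

\subsection{Flows and Potentials}

Let $G=(V,E,c)$ be a directed multigraph without loops, with $n$ vertices, $m$
arcs and costs $c$. Components can be handled separately, so we assume that
$G$ is connected when directions are ignored. The incidence matrix
$B\in\R^{n\times m}$ has $B_{v,e}=1$ if $e$ leaves $v$, $B_{v,e}=-1$ if $e$
enters $v$, and zeros elsewhere.

A \emph{flow} is a vector $f\in\R^m$. It is \emph{feasible} if
$f\in[0,1]^m$. Its \emph{demand} is $Bf$, and its \emph{imbalance} is
$\norm{Bf}_1$, which is at most $2\norm{f}_1$. A \emph{circulation} is a flow
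with $Bf=0$.

Vertex potentials $y\in\R^n$ define \emph{slacks} $s=c+B^\top y$, so that
$s_e=c_e+y_u-y_v$ for $e=(u,v)$. We call $(f,y)$ \emph{complementary} if $f$
is feasible, $f_e=0$ whenever $s_e>0$, and $f_e=1$ whenever $s_e<0$. In that
case $f$ is cheapest among the feasible flows $g$ with the same demand,
because $c^\top(g-f)=s^\top(g-f)\ge0$.

\subsection{Electrical Flows and Laplacian Solvers}

Given resistances $r\in\R^m_{>0}$, let $R=\diag(r)$ and let
$L=BR^{-1}B^\top$ be the Laplacian. Among the flows $\xi$ with a given demand
$\sigma\perp\one$, the \emph{electrical flow} minimizes the energy
$\sum_e r_e\xi_e^2$. The minimum is $\En(\sigma):=\sigma^\top L^+\sigma$.

\begin{thm}[{Kyng and Sachdeva \cite[Theorem~3.1]{KS}}]\label{thm:ks}
In expected time $O(m\log^3 n)$ one can compute a sparse Cholesky
factorization of a matrix $Z$ that satisfies
$\frac12L\preceq Z\preceq\frac32L$ with probability at least $\frac12$. The
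factorization has expected size $O(m\log^3 n)$, and $Z^+$ can be applied to a
vector in time linear in that size.
\end{thm}

\subsection{Accelerated Gradient Descent}

\begin{thm}[{Nesterov \cite{Nesterov}; see \cite[Theorem~3.18]{Bubeck}}]
\label{thm:agd}
Let $\Psi$ be an $\alpha$-strongly convex and $\beta$-smooth function on a
Euclidean space, with minimizer $z^*$, and let $\kappa=\beta/\alpha$. Starting
from $0$, accelerated gradient descent uses $k$ gradient evaluations and
$O(k)$ linear combinations of vectors to find $z$ with
$\Psi(z)-\Psi(z^*)\le\beta\norm{z^*}^2e^{-k/\sqrt\kappa}$.
\end{thm}

Smoothness gives $\norm{\nabla\Psi(z)}^2\le2\beta(\Psi(z)-\Psi(z^*))$, and
strong convexity gives $\alpha\norm{z^*}\le\norm{\nabla\Psi(0)}$. Hence
\begin{equation}\label{eq:agd}
\norm{\nabla\Psi(z)}^2\le2\kappa^2e^{-k/\sqrt\kappa}\,\norm{\nabla\Psi(0)}^2 .
\end{equation}

\section{Reducing to a Balanced Instance}\label{sec:reduction}

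For each arc $(u,v)$, add a reverse arc $(v,u)$ of cost $nW$. The flow
$\frac12\one$ is then a circulation. A simple directed cycle through a new arc
costs at least $nW-(n-1)W>0$, so by cycle decomposition no minimum-cost
circulation uses a new arc. Thus a complementary pair with $Bf=0$ in the new
graph restricts to one in the original graph.

In Sections~\ref{sec:framework}--\ref{sec:repair}, $G$ denotes the new graph
and $m$ its number of arcs. Note that $\norm{c}_\infty=nW$.

\section{The Interior-Point Framework}\label{sec:framework}

\subsection{The Barrier}

For $a\in(0,1)$, define
\[
r(a)=\frac1{\min\{a,1-a\}},\qquad
\gamma(a)=\int_{1/2}^a r(x)^2\,dx=
\begin{cases}
2-\frac1a & \text{if } a\le\frac12,\\[2pt]
\frac1{1-a}-2 & \text{if } a\ge\frac12.
\end{cases}
\]
The function $\gamma$ is the derivative of a logarithmic barrier for $[0,1]$.
It is an increasing, continuously differentiable bijection from $(0,1)$ to
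$\R$, and $|\gamma|=r-2$. We apply it to vectors coordinatewise.

\begin{lem}\label{lem:barrier}
Let $a,a'\in(0,1)$, and put $r=r(a)$, $d=a'-a$ and $h=\gamma(a')-\gamma(a)$.
Then $hd\ge0$, and
\[
\gamma(a)\,d\le1,\qquad r|d|\le1+2hd,\qquad \frac{|h|}{r}\le1+2hd .
\]
\end{lem}

\begin{proof}
We have $hd\ge0$ because $\gamma$ is increasing. The product $\gamma(a)d$ is
positive only if $a'$ lies between $a$ and the nearer endpoint of $(0,1)$. In
that case $|d|\le1/r$, while $|\gamma(a)|\le r$. This proves the first bound.

For the other two, note that a point at distance $x$ from $a$ is at distance
between $1/r-x$ and $1/r+x$ from $\{0,1\}$. The second bound is trivial if
$r|d|\le1$. Otherwise
\[
|h|\ge\int_0^{1/r}(1/r+x)^{-2}\,dx=\frac r2,
\]
so $r|d|\le2hd$. For the third bound, if $r|d|\ge\frac12$ then
$|h|/r\le2hd$. Otherwise
\[
|h|\le\int_0^{1/(2r)}(1/r-x)^{-2}\,dx=r. \qedhere
\]
\end{proof}

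\subsection{Centrality}

On the central path, $s/\mu+\gamma(f)=0$. We ask only that this equation hold
up to an average error of $1$ per arc.

\begin{defn}
A pair $(f,y)$ is \emph{$\mu$-centered} if $f\in(0,1)^m$ and the
\emph{residual} $p=s/\mu+\gamma(f)$ satisfies $\norm{p}_1\le m$.
\end{defn}

The definition does not require $f$ to be a circulation. The pair
$(\frac12\one,0)$ is $\mu$-centered for $\mu=\norm{c}_\infty$, since
$\gamma(\frac12)=0$. This is our starting point. The next two sections prove
that we can always make progress.

\begin{thm}\label{thm:step}
Let $1\le\lambda\le m$. Given a $\mu$-centered pair $(f,y)$, one can compute a
$\frac\mu2$-centered pair $(f',y')$ with
$\norm{B(f'-f)}_1\le26m/\lambda$ in expected time
$O(\sqrt\lambda\,m\log^4 m)$.
\end{thm}

\section{Taking Long Steps}\label{sec:steps}

Fix a $\mu$-centered pair $(f,y)$ with slacks $s$ and residual $p$, and use
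the resistances $r_e=r(f_e)\ge2$.

\subsection{The Step}

A step is determined by a vector $z\in\R^n$. Let $t=B^\top z$ and set
\[
y'=y-\tfrac\mu2z,\qquad f'=f+d,
\]
where $d_e=d_e(t_e)$ is the solution, with $f_e+d_e\in(0,1)$, of
\begin{equation}\label{eq:step}
\gamma(f_e+d_e)+\tfrac19r_ed_e=t_e-2s_e/\mu .
\end{equation}
The left side increases from $-\infty$ to $\infty$, so the solution exists and
is unique. On each side of $f_e+d_e=\frac12$ the equation is quadratic, so it
can be solved in constant time.

The new slacks are $s-\frac\mu2t$. By \eqref{eq:step}, the residual of
$(f',y')$ with respect to $\mu/2$ is therefore
\begin{equation}\label{eq:newres}
p'=2s/\mu-t+\gamma(f')=-\tfrac19Rd .
\end{equation}
So the term $\frac19r_ed_e$ costs us exact centrality. In return, it bounds
how fast $d_e$ can respond to $t_e$, which we use in
Section~\ref{sec:precond}.

\subsection{Preserving Centrality}

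Let $h=\gamma(f')-\gamma(f)$. Substituting $s/\mu=p-\gamma(f)$ into
\eqref{eq:step} gives
\begin{equation}\label{eq:identity}
h+\tfrac19Rd=t-2p+\gamma(f).
\end{equation}
Take the inner product with $d$. Capacities are $1$, so
$\norm{d}_\infty\le1$ and $|2p^\top d|\le2m$. By Lemma~\ref{lem:barrier},
$\gamma(f)^\top d\le m$. Hence, for every $z$,
\begin{equation}\label{eq:key}
h^\top d+\tfrac19\,d^\top Rd\;\le\;t^\top d+3m .
\end{equation}
Both terms on the left are nonnegative.

\begin{lem}\label{lem:central}
If $t^\top d\le m$, then $(f',y')$ is $\frac\mu2$-centered and
$\norm{R^{-1}t}_1\le12m$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, $h^\top d\le4m$. Summing the last two bounds of
Lemma~\ref{lem:barrier} over all arcs gives
\[
\norm{Rd}_1\le9m\qquad\text{and}\qquad\norm{R^{-1}h}_1\le9m .
\]
The first of these and \eqref{eq:newres} show that $\norm{p'}_1\le m$. The
second, together with \eqref{eq:identity} and $r_e\ge2$, gives
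\[
\norm{R^{-1}t}_1
\le\norm{R^{-1}h}_1+\tfrac19\norm{d}_1+\norm{p}_1+\norm{R^{-1}\gamma(f)}_1
\le9m+\tfrac m9+m+m\le12m. \qedhere
\]
\end{proof}

\subsection{Bounding the Change in Demands}

It remains to choose $z$. Rather than making $d$ a circulation, we aim to make
$d+\frac1\lambda R^{-1}t$ one, as if each arc had a parallel leak of
resistance $\lambda r_e$. The demand of this flow is the gradient of a
function of $z$:
\[
\Psi(z)=\sum_e\int_0^{t_e}\Big(d_e(x)+\frac{x}{\lambda r_e}\Big)dx,
\qquad
\nabla\Psi(z)=B\Big(d+\frac1\lambda R^{-1}t\Big).
\]
Any approximate stationary point of $\Psi$ gives a good step.

\begin{lem}\label{lem:demand}
If $\En(\nabla\Psi(z))\le1/m$, then $(f',y')$ is $\frac\mu2$-centered and
$\norm{Bd}_1\le26m/\lambda$.
\end{lem}

\begin{proof}
Let $\xi$ be the electrical flow with demand $\nabla\Psi(z)$. Then
$\sum_e r_e\xi_e^2\le1/m$ and $Bd=B(\xi-\frac1\lambda R^{-1}t)$. Therefore
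\[
t^\top d=z^\top Bd
=\sum_e\Big(t_e\xi_e-\frac{t_e^2}{\lambda r_e}\Big)
\le\frac\lambda4\sum_er_e\xi_e^2\le\frac14,
\]
and Lemma~\ref{lem:central} applies. By Cauchy--Schwarz,
$\norm{\xi}_1\le1$. Hence
\[
\norm{Bd}_1\le2\norm{\xi}_1+\frac2\lambda\norm{R^{-1}t}_1
\le2+\frac{24m}\lambda\le\frac{26m}\lambda. \qedhere
\]
\end{proof}

\section{Computing a Step by Preconditioning}\label{sec:precond}

The two regularizing terms make $\Psi$ well conditioned relative to the
Laplacian $L=BR^{-1}B^\top$ at every point, however far from $0$.

\begin{lem}\label{lem:cond}
For every $z$ we have $\frac1\lambda L\preceq\nabla^2\Psi(z)\preceq10L$.
Moreover, $\En(\nabla\Psi(0))\le27m$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:step} gives
$d_e'(t_e)=1/\big(r(f'_e)^2+r_e/9\big)$, which lies between $0$ and $9/r_e$.
The first claim follows, because
$\nabla^2\Psi(z)=B\diag\big(d_e'(t_e)+\frac1{\lambda r_e}\big)B^\top$ and
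$\lambda\ge1$. At $z=0$ we have $t=0$ and $\nabla\Psi(0)=Bd$. So
$\En(\nabla\Psi(0))\le d^\top Rd$, which is at most $27m$ by \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Compute $Z$ by Theorem~\ref{thm:ks}, and suppose for now that
$\frac12L\preceq Z\preceq\frac32L$. Run accelerated gradient descent for
$\Psi$ on the space $\one^\perp$ with the inner product $u^\top Zv$. By
Lemma~\ref{lem:cond} we may take $\alpha=\frac2{3\lambda}$ and $\beta=20$, so
$\kappa=30\lambda$.

The gradient in this space is $Z^+\nabla\Psi(z)$. Its squared norm is
$\nabla\Psi(z)^\top Z^+\nabla\Psi(z)$, which lies between $\frac23$ and $2$
times $\En(\nabla\Psi(z))$. By \eqref{eq:agd} and Lemma~\ref{lem:cond}, after
$k$ iterations
\[
\En(\nabla\Psi(z))\le6\kappa^2e^{-k/\sqrt\kappa}\cdot27m .
\]
This is at most $1/m$ for some $k=O(\sqrt\lambda\log m)$, and then
Lemma~\ref{lem:demand} gives the required pair.

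Each iteration solves \eqref{eq:step} on every arc and applies $Z^+$ once, so
the expected time is $O(km\log^3m)$. The two conclusions of the theorem can be
checked in $O(m)$ time. If either fails, we repeat with a fresh $Z$. The
expected number of attempts is at most two.
\end{proof}

\section{Repairing the Flow}\label{sec:repair}

Once $\mu$ is small, we round the potentials, round the flow, and remove the
imbalance.

\begin{lem}\label{lem:roundy}
Given a $\mu$-centered pair $(f,y)$ with $\mu\le\frac1{2mn}$, one can compute
in $O(m\log m)$ time a complementary pair $(\hat f,\hat y)$ with $\hat y$
integral and $\norm{B\hat f}_1\le\norm{Bf}_1+2$.
\end{lem}

\begin{proof}
The $n$ points $y_v\bmod1$ leave a gap of length at least $1/n$ on the circle
$\R/\mathbb{Z}$. Add a constant to all potentials so that every fractional
part lies in $[0,1-1/n]$. This changes no slack. Let
$\hat y=\lfloor y\rfloor$. Its slacks $\hat s$ are integers with
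$|\hat s_e-s_e|\le1-1/n$.

If $\hat s_e>0$, then $s_e\ge1/n$, so $\gamma(f_e)=p_e-s_e/\mu\le m-2m$ and
$f_e\le1/m$. Symmetrically, $\hat s_e<0$ implies $f_e\ge1-1/m$. Obtain
$\hat f$ by setting these entries to $0$ and $1$ respectively. Then
$(\hat f,\hat y)$ is complementary and $\norm{\hat f-f}_1\le1$.
\end{proof}

The next lemma uses the Euler tour technique of Cohen \cite{Cohen}.

\begin{lem}\label{lem:roundf}
Given a flow $f$, one can round each $f_e$ to $\lfloor f_e\rfloor$ or
$\lceil f_e\rceil$ in $O(m\log m)$ total time so that the imbalance grows by
at most $2$.
\end{lem}

\begin{proof}
Let $\delta=2^{-\lceil\log_2m\rceil}$ and round every entry down to a multiple
of $\delta$. This adds at most $2$ to the imbalance. While $\delta<1$, do the
following.

Consider the arcs on which $f_e/\delta$ is odd, ignoring directions. In linear
time, partition them into closed trails and open trails, so that the ends of
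the open trails are distinct vertices of odd degree. At such an end $v$, the
demand $(Bf)_v$ is an odd multiple of $\delta$, and so it is nonzero. Push
$\delta$ units along every trail. For an open trail, choose the direction that
lowers $|(Bf)_v|$ by $\delta$ at one end. The other end gains at most
$\delta$, so the imbalance does not grow. All entries are now multiples of
$2\delta$, and none has left or crossed an integer. Double $\delta$.
\end{proof}

Integral entries are unchanged, so this rounding preserves complementarity.
The last ingredient is the usual shortest augmenting path step \cite{EK}.

\begin{lem}\label{lem:augment}
Given an integral complementary pair $(f,y)$ with $Bf\ne0$, one can compute in
$O(m\log m)$ time an integral complementary pair whose imbalance is smaller
by~$2$.
\end{lem}

\begin{proof}
The residual graph contains $e$ with length $s_e$ if $f_e=0$, and the reverse
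of $e$ with length $-s_e$ if $f_e=1$. Complementarity says exactly that these
lengths are nonnegative. Pick $u$ with $(Bf)_u<0$ and run Dijkstra's algorithm
from $u$. It reaches some $v$ with $(Bf)_v>0$, because a path decomposition of
$f$ contains a path from such a vertex to $u$.

Add $\min\{\dist(u,w),\dist(u,v)\}$ to each potential $y_w$. By the triangle
inequality all lengths stay nonnegative, and those on a shortest $u$--$v$ path
become zero. Pushing one unit along this path preserves complementarity and
moves both $(Bf)_u$ and $(Bf)_v$ one unit closer to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the reduction of Section~\ref{sec:reduction}, set $\lambda=m^{2/3}$, and
run the following algorithm.
\begin{enumerate}
\item Set $f=\frac12\one$, $y=0$ and $\mu=\norm{c}_\infty$.
\item While $\mu>\frac1{2mn}$, update $(f,y)$ by Theorem~\ref{thm:step} and
halve $\mu$.
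\item Round $(f,y)$ by Lemmas~\ref{lem:roundy} and~\ref{lem:roundf}.
\item While $Bf\ne0$, apply Lemma~\ref{lem:augment}.
\end{enumerate}
The output is an integral complementary pair with $Bf=0$, so $f$ is a
minimum-cost circulation.

Step 2 has $T=O(\log(mW))$ iterations and takes expected time
$O(Tm^{4/3}\log^4m)$. The initial imbalance is zero, so after step 3 it is at
most $26Tm^{1/3}+4$. Step 4 therefore takes $O(Tm^{4/3}\log m)$ time.
\end{proof}

\section{Flows, Matchings and Shortest Paths}\label{sec:apps}

The remaining problems follow by standard reductions.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
(a) Let $M=mW+1$, which exceeds the difference in cost between any two
feasible flows. For maximum flow, add $m$ arcs of cost $-M$ from the sink to
the source. An optimal integral circulation then maximizes the flow value and,
subject to that, minimizes the original cost.

For a prescribed integer demand $\sigma$, we may assume
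$\norm{\sigma}_1\le2m$, since otherwise there is no feasible solution. Add a
vertex $v_0$, with $\sigma_v$ arcs $(v_0,v)$ for each $\sigma_v>0$ and
$-\sigma_v$ arcs $(v,v_0)$ for each $\sigma_v<0$, all of cost $-M$. An optimal
integral circulation saturates all new arcs if and only if $\sigma$ can be
routed. In that case its restriction to $G$ has demand $\sigma$ and is
complementary to the returned potentials.

(b), (c) Let $P$ and $Q$ be the sides of the bipartition. Direct the edges
from $P$ to $Q$ and apply (a) with $\sigma=b$ on $P$ and $\sigma=-b$ on $Q$.
Perfect matching is the case $b=\one$.

(d) Delete the vertices not reachable from the source and apply
Theorem~\ref{thm:main}. If the circulation $f$ has negative cost, then one of
its cycles is negative, and we report it. Otherwise
$0=c^\top f=s^\top f=\sum_e\min\{s_e,0\}$, so all slacks are nonnegative.
Replacing $c$ by $s$ changes the length of every $u$--$v$ path by the same
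amount $y_u-y_v$, so one run of Dijkstra's algorithm finishes the computation.
\end{proof}

\begin{rem}[Reusable edges and the dual solution]\label{rem:reuse}
Suppose that a $b$-matching may use an edge $uv$ any number of times. Replace
the edge by $\min\{b_u,b_v\}+1$ parallel arcs, and let $U$ be the total number
of arcs. Some copy of each edge stays empty, so all slacks are nonnegative,
and used edges have slack zero. Hence $\pi=-y$ on $P$ and $\pi=y$ on $Q$
solves the dual vertex packing problem of maximizing $b^\top\pi$ subject to
$\pi_u+\pi_v\le c_{uv}$.

If every edge has an endpoint of demand one, then $U\le2m$ and the bound of
Corollary~\ref{cor:four} holds. This covers perfect matchings, and it covers
the instances for which the interior-point method of \cite{CMSV} is analyzed.

In general, parallel copies carry equal flows throughout step 2, so they can
be stored as one arc with a multiplicity. Lemmas~\ref{lem:roundf}
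and~\ref{lem:augment} can be applied to the total flow on each such arc. With
$\lambda=U^{2/3}$, and for polynomially bounded $U$, the time is
$\Ot(mU^{1/3}\log W)$. This is $\Ot(m^{10/7}\log W)$ whenever
$U=O(m^{9/7})$. For reusable edges and larger $U$, we do not prove the
exponent $10/7$.
\end{rem}

\end{document}
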